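\documentclass[11pt,twoside]{amsbook}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,esint,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{chapter}
\renewcommand{\thesection}{\thechapter.\arabic{section}}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\ol}{\overline{\lambda}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
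\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{A Complete Characterization of Principal Floquet Exponents and Its Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\maketitle
\tableofcontents

\chapter*{Abstract}
The lower and upper principal Floquet exponents of $\omega\partial_t-d\operatorname{div}(A(x)\nabla)+c(x,t)$ measure the decay of a population in a time-varying habitat. We determine exactly which functions of the frequency $\omega$ and the diffusion rate $d$ they can be. On any smooth bounded domain with no-flux boundary conditions, a function is a lower exponent if and only if it is concave and nondecreasing in $(\omega^2/d,d)$. One further inequality characterizes the pair of exponents. Principal eigenvalues of smooth time-periodic problems are dense among these concave functions. For bounded potentials, the possible regions of non-growth are exactly the closed convex upper sets. The proofs combine a least action principle with two constructions: moving wells, and solvable potentials obtained from free Schr\"odinger waves. We then consider any number of competitors that share a resource and differ in growth rate and diffusion rate, and give a necessary and sufficient condition for a species to be excluded in every heterogeneous, time-dependent environment. Finally, we obtain a two-sided formula for the infected density in a non-autonomous SIS model with arbitrary diffusion rates. It identifies the role of the gap between the two exponents.

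\medskip
\noindent\textbf{Keywords}: Principal Floquet bundle; Concavity; Realization; Competitive exclusion; SIS epidemic model.

\noindent\textbf{MSC (2020)}: Primary: 35P05; 35P15; 35K57; 35B40; 92D25; 92D30.

\mainmatter

\chapter{Introduction}\label{chp1}
The fate of a rare diffusing population is decided by the growth rate of a linear parabolic equation. In a constant or periodic habitat this rate is given by a principal eigenvalue \cite{Hess}. For general time dependence it is given by the principal Floquet bundle \cite{PT,HP,MS,BNR}. A basic problem is to understand how it responds to the diffusion rate $d$ and to the frequency $\omega$ of the environment. In a constant habitat the Rayleigh formula shows that the eigenvalue is nondecreasing and concave in $d$. This monotonicity underlies the advantage of slow dispersal found by Hastings \cite{Ha} and Dockery et al.\ \cite{DHMP}.

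Much less is known when the habitat varies in time. Hutson, Mischaikow and Pol\'a\v{c}ik \cite{HMP} showed that monotonicity in $d$ can fail for periodic problems. Their conjecture that the eigenvalue is monotone in $\omega$ was proved by Liu, Lou, Peng and Zhou \cite{LLPZ}. Liu and Lou \cite{LiuLou} classified the topological types of its level sets and found the role of the ratio $\omega/\sqrt d$; see \cite{Liu} for systems. Without periodicity, Lam and Lou \cite{LamLou} treated large diffusion. Recently Li, Lou and Wang \cite{LLW} computed the limits of the exponents in most of the extreme parameter regimes. These works describe the exponents near the boundary of the parameter quadrant, or establish particular qualitative features. In this paper we determine all the restrictions to which they are subject.

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded smooth domain. Let $A$ be a smooth, symmetric, positive definite matrix field on $\Om$, and write $\cL u=\operatorname{div}(A\nabla u)$. \emph{All equations carry the boundary condition $\mathbf n\cdot A\nabla u=0$, and all spatial integrals are taken with respect to Lebesgue measure normalized to have total mass one.} Fix $\delta\in(0,1)$. Let $\cC$ be the class of functions with finite $C^{\delta,\delta/2}(\Om\times\R)$ norm. Let $\cC_{\rm loc}$ be the class of functions whose norm on $\Om\times(-\infty,T]$ is finite for every $T$.

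For $c\in\cC$ and $\omega,d>0$ there is a unique \textbf{normalized principal Floquet bundle} $(H,\varphi)$, that is, a solution of
\begin{equation}\label{bundle}
\omega\partial_t\varphi-d\cL\varphi+c\varphi=H(t)\varphi,\qquad \varphi>0\ \text{ on }\Om\times\R,\qquad\int_\Omega\varphi(\cdot,t)=1;
\end{equation}
see \cite{CL,LLbook}. Solving forward in time extends the definition to $c\in\cC_{\rm loc}$. The \textbf{lower and upper exponents} are
\[
\ul=\liminf_{T\to\infty}\fint_0^TH(s)\dd s,\qquad \ol=\limsup_{T\to\infty}\fint_0^TH(s)\dd s .
\]
If $c$ is periodic in $t$, both equal the principal eigenvalue $\lambda$. The following problems are raised in \cite[Chapter 1]{LLW}.

\medskip
\noindent\textbf{Question.} \textit{In what ways can $\ul$ and $\ol$ depend on $(\omega,d)$, and what follows for nonlinear models? What does the gap $\ol-\ul$ mean for the dynamics?}

\section{Main Results}
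The natural coordinates are
\[
p=(\alpha,d)\in Q:=(0,\infty)^2,\qquad \alpha=\frac{\omega^2}{d},
\]
and we write $\ul(p;c)$, $\ol(p;c)$, $\lambda(p;c)$. We order $Q$ componentwise. Let $\sF$ be the set of concave nondecreasing functions $Q\to\R$. \emph{The domain $\Omega$ and the matrix $A$ are fixed and arbitrary in all our theorems.}

\subsection{Characterization of the exponents}
\begin{theorem}\label{thmA}
For two functions $F,G:Q\to\R$ the following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item There is $c\in\cC_{\rm loc}$ such that $\ul(\cdot\,;c)=F$ and $\ol(\cdot\,;c)=G$ on $Q$.
\item $F\in\sF$, $G$ is nondecreasing, and
\begin{equation}\label{mixed}
G(\theta p+(1-\theta)q)\ge\theta G(p)+(1-\theta)F(q),\qquad p,q\in Q,\ \theta\in[0,1].
\end{equation}
\end{enumerate}
The potential in {\rm (i)} can be chosen smooth. In particular, every $F\in\sF$ occurs with $\ul=\ol=F$.
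\end{theorem}

No further restriction appears, on compact sets of parameters, if the potential is required to be periodic or bounded.

\begin{theorem}\label{thmB}
\begin{enumerate}[{\rm (i)}]
\item The closure of $\{\lambda(\cdot\,;c): c\text{ smooth and time-periodic}\}$ under locally uniform convergence on $Q$ is exactly $\sF$.
\item Let $(F,G)$ satisfy Theorem {\rm\ref{thmA}(ii)}, let $\Sigma\subset Q$ be compact, and let $\varepsilon>0$. There is a smooth $c\in\cC$ with $|\ul-F|\le\varepsilon$ and $|\ol-G|\le\varepsilon$ on $\Sigma$.
\end{enumerate}
\end{theorem}

A fixed frequency corresponds to the strictly convex curve $\alpha d=\omega^2$, along which concavity imposes nothing.

\begin{corollary}\label{corB}
Fix $\omega>0$. Every continuous function of $d$ on a compact subinterval of $(0,\infty)$ is a uniform limit of principal eigenvalues of smooth time-periodic problems.
\end{corollary}

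For the sign of $\ul$ we have an exact answer within the bounded class. A set $E\subset Q$ is an \emph{upper set} if $p\in E$ and $q\ge p$ imply $q\in E$.

\begin{theorem}\label{thmC}
A set $E\subset Q$ equals $\{p:\ul(p;c)\ge0\}$ for some $c\in\cC$ if and only if $E$ is a convex upper set that is closed in $Q$. The potential can be chosen smooth, with arbitrarily small $C^1(\Om\times\R)$ norm.
\end{theorem}

\begin{remark}
Theorem \ref{thmA} contains the Neumann case of the monotonicity theorem of \cite{LLPZ}, and it requires no periodicity. It also sharpens the topological picture of \cite{LiuLou}: along a level curve $\omega=\omega(d)$ of a periodic eigenvalue, the function $\omega(d)^2/d$ is convex and nonincreasing. The potentials of Theorem \ref{thmA} may be unbounded as $t\to\infty$. This cannot be avoided, since $F$ may be unbounded. For bounded potentials we describe the closure of the set of exponents and the sets $\{\ul\ge0\}$, but not the set of exponents itself.
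\end{remark}

\subsection{Competition among any number of species}
Consider
\begin{equation}\label{comp}
\partial_tu_i=D_i\cL u_i+r_iu_i\Big(m(x,t)-\sum_{k=1}^nu_k\Big),\qquad i=1,\dots,n,
\end{equation}
where $D_i,r_i>0$ and $m\in\cC$. The initial data are continuous and nonnegative, and none vanishes identically. As in \cite{LamLou,LLW}, the environment is called heterogeneous if
\begin{equation}\label{H1}\tag{H1}
\liminf_{T\to\infty}\fint_0^T\!\!\int_\Omega\Big|m-\int_\Omega m\Big|^2>0 .
\end{equation}
Dividing the $i$-th equation by $r_i$ shows that species $i$ has frequency $\omega_i=1/r_i$ and parameter
\[
p_i=(\alpha_i,d_i)=\Big(\frac1{r_iD_i},\frac{D_i}{r_i}\Big).
\]
Both coordinates have a familiar meaning. For $\cL=\partial_{xx}$ and $m=1$, the Fisher invasion speed is $2/\sqrt{\alpha_i}$ and the critical patch length is $\pi\sqrt{d_i}$. We call $j$ \emph{extreme} if, for some $a>0$, it is the unique minimizer of $i\mapsto d_i+a\alpha_i$. When the $p_i$ are distinct, the extreme indices label the vertices of $\operatorname{conv}\{p_i\}+[0,\infty)^2$.

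\begin{theorem}\label{thmD}
\begin{enumerate}[{\rm (i)}]
\item For each $j$ the following statements are equivalent.
\begin{enumerate}[{\rm (a)}]
\item For every $m\in\cC$ satisfying \eqref{H1} and all initial data, $u_j(\cdot,t)\to0$ uniformly as $t\to\infty$.
\item Some $(\alpha',d')\in\operatorname{conv}\{p_1,\dots,p_n\}$ satisfies $\alpha'\le\alpha_j$ and $d'<d_j$.
\item There is no $a\ge0$ for which $j$ minimizes $i\mapsto d_i+a\alpha_i$.
\end{enumerate}
When they hold, the decay in {\rm (a)} is exponential.
\item Let $J$ be any nonempty set of extreme indices. There are a smooth time-periodic $m$ and a number $\varepsilon_0>0$ such that, for all initial data,
\[
\liminf_{t\to\infty}\min_{\Om}u_j(\cdot,t)\ge\varepsilon_0\quad(j\in J),\qquad \lim_{t\to\infty}\max_{\Om}u_i(\cdot,t)=0\quad(i\notin J).
\]
\end{enumerate}
\end{theorem}

Thus a species with the largest Fisher speed and the strictly smallest critical patch length excludes any number of competitors in every heterogeneous environment. A species can also be condemned by two others, neither of which dominates it alone.

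If all $r_i$ are equal and the $D_i$ are distinct, every index is extreme; take $a=D_j^2$. That case with $m=m(x)$ is the setting of the conjecture of Dockery et al.\ \cite{DHMP}. The available exclusion theorems for it restrict the rates \cite{CL,LamLou}, the number of species \cite{QW}, or the habitat \cite{YL}. Theorem \ref{thmD} does not address that conjecture. It solves the corresponding problem in which the environment may vary in time and the growth rates may differ.

\subsection{A diffusive SIS model}
The non-autonomous version of the model of Allen et al.\ \cite{ABLN} is
\begin{equation}\label{sis}
\omega\partial_tS-d_S\cL S=-\frac{\beta SI}{S+I}+\gamma I,\qquad
\omega\partial_tI-d_I\cL I=\frac{\beta SI}{S+I}-\gamma I .
\end{equation}
Here $\beta,\gamma\in\cC$ have positive infima. The initial data are continuous and nonnegative, with $I(\cdot,0)\not\equiv0$. Let $H,\ul,\ol$ correspond to $c=\gamma-\beta$ and $d=d_I$, and put $\Lambda(t)=\omega^{-1}\int_0^tH$.

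\begin{theorem}\label{thmE}
For every $d_S>0$ and every solution of \eqref{sis} there is $C>1$ such that
\begin{equation}\label{bernoulli}
C^{-1}\le I(x,t)\Big(\ee^{\Lambda(t)}+\int_0^t\ee^{\Lambda(t)-\Lambda(s)}\dd s\Big)\le C,\qquad x\in\Om,\ t\ge2 .
\end{equation}
Moreover, the following assertions hold.
\begin{enumerate}[{\rm (i)}]
\item The mean prevalence $\fint_0^T\int_\Omega I$ tends to zero if and only if $\ul\ge0$. Its lower limit is positive if $\ol<0$.
\item If $\ul\le0$, then $\mathcal D:=\limsup_{t\to\infty}\big(-\frac{\omega}{t}\ln\int_\Omega I(\cdot,t)\big)$ satisfies
\[\max\{\ol,0\}\le\mathcal D\le\ol-\ul .\]
\end{enumerate}
\end{theorem}

So the gap $\ol-\ul$ bounds the exponential depth of the troughs between outbreaks. When $\ul<0<\ol$, the infection returns to a fixed level infinitely often and also passes infinitely often through exponentially small values. Assertion (i) removes the hypothesis $d_S=d_I$ from \cite[Theorem 9.3(ii)]{LLW}, which is the difficulty noted in \cite[Remark 9.11]{LLW}. By Theorem \ref{thmC}, the parameter regions in which the mean prevalence vanishes are exactly the closed convex upper sets.

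\medskip
We close with a word on the methods and their sources. The necessary conditions come from a least action principle, Proposition \ref{action}. This formula is not new in substance. It is a parabolic form of the principles of Donsker and Varadhan \cite{DV} and Holland \cite{Ho}, and it is known for Schr\"odinger bridges \cite{Ya,CGP,GLR}. We include a short proof in the form that we need.

The main work lies in the converse statements. The cost of following a translating habitat is familiar from \cite{BDNZ,Al}. We combine it with exponential weights \cite{Da} and IMS localization \cite{Si} to realize minima of affine functions. Joining ever longer blocks is a standard device of ergodic theory \cite{Sig}. The solvable potentials use Madelung's transformation \cite{Ma}, whose analogy with pairs of heat equations is discussed in \cite{Za}.

\section{Outline of contents}
Chapter \ref{chp2} contains a Harnack estimate and a gluing procedure for potentials. Chapter \ref{chp3} proves concavity and strict monotonicity. Chapter \ref{chp4} constructs the moving wells and proves Theorems \ref{thmA} and \ref{thmB}. Chapter \ref{chp5} constructs the solvable potentials and proves Theorem \ref{thmC}. Chapters \ref{chp6} and \ref{chp7} treat the competition system and the SIS model.

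\chapter{Preliminaries}\label{chp2}
\section{Notation and terminology}
We write $|\xi|_A^2=\xi\cdot A\xi$, $\bar g(t)=\int_\Omega g(\cdot,t)$ and $\osc g=\max_{\Om}g(\cdot,t)-\min_{\Om}g(\cdot,t)$. The word \emph{periodic} always refers to time. For $p=(\alpha,d)$ we put $\omega=\sqrt{\alpha d}$ and consider
\begin{equation}\label{lin}
\omega\partial_tu-d\cL u+cu=0 .
\end{equation}
If $u>0$, then $w=\ln u$ solves
\begin{equation}\label{log}
\omega\partial_tw=d\cL w+d|\nabla w|_A^2-c .
\end{equation}
Let $U$ be the solution of \eqref{lin} with $U(\cdot,0)=1$, and set
\[
\lambda_T(p;c)=-\frac\omega T\ln\int_\Omega U(\cdot,T).
\]
By comparison, any solution $u$ with continuous, strictly positive initial datum lies between two positive multiples of $U$. Hence
\begin{equation}\label{mass}
\omega\ln\bar u(T)=-T\lambda_T+O(1).
\end{equation}
The choice $u=\varphi\exp(-\omega^{-1}\int_0^tH)$ gives $\ul=\liminf_{T\to\infty}\lambda_T$ and $\ol=\limsup_{T\to\infty}\lambda_T$.

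For periodic $c$, the principal eigenvalue satisfies $|\lambda|\le\|c\|_\infty$. It has a positive periodic eigenfunction and a positive periodic adjoint eigenfunction \cite{Hess}.

\section{A Harnack estimate}
\begin{lemma}\label{harnack}
Let $\Sigma\subset Q$ be compact and $M>0$. There is $C>1$ with the following property. If $p\in\Sigma$, $|c|\le M$ on $\Om\times[t-1,t]$, and $u\ge0$ solves \eqref{lin} there, then
\[
C^{-1}\bar u(t-1)\le u(x,t)\le C\bar u(t-1),\qquad x\in\Om .
\]
The left inequality also holds for nonnegative supersolutions.
\end{lemma}
\begin{proof}
The function $u(\cdot,t)$ lies between $\ee^{\mp M/\omega}\ee^{(d/\omega)\cL}u(\cdot,t-1)$. The Neumann heat kernel of $\cL$ is continuous and strictly positive on $\Om\times\Om\times(0,\infty)$.
\end{proof}

\section{Gluing periodic potentials}
A \emph{cutoff for $[T',T'']$}, where $T''-T'\ge3$, is a smooth $\chi:[T',T'']\to[0,1]$ that vanishes near both endpoints, equals $1$ on $[T'+1,T''-1]$, and satisfies $|\chi'|\le2$.

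\begin{lemma}\label{block}
Let $c_*$ be smooth and periodic. There is $\Gamma=\Gamma(p;c_*)\ge0$, locally bounded in $p$, with the following property. If $c=\chi c_*$ on $[T',T'']$ for a cutoff $\chi$, then every positive solution of \eqref{lin} satisfies
\[
\ee^{-\Gamma/\omega}\min_{\Om}u(\cdot,T')\le u(x,t)\,\ee^{\lambda(p;c_*)(t-T')/\omega}\le\ee^{\Gamma/\omega}\max_{\Om}u(\cdot,T'),\qquad t\in[T',T''].
\]
\end{lemma}
\begin{proof}
Let $\varphi_*$ be the periodic principal eigenfunction, and let $R=\max\varphi_*/\min\varphi_*$, taken over space and time. We have $|\omega\ddt\ln\bar\varphi_*|\le2\|c_*\|_\infty$. Together with Lemma \ref{harnack}, this shows that $R$ is locally bounded in $p$. The functions
\[
\varphi_*\exp\Big(-\frac{\lambda(p;c_*)(t-T')}\omega\pm\frac{\|c_*\|_\infty}{\omega}\int_{T'}^t(1-\chi)\Big)
\]
are a supersolution and a subsolution of \eqref{lin}. So we may take $\Gamma=\omega\ln R+2\|c_*\|_\infty$.
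\end{proof}

\begin{lemma}\label{glue}
\begin{enumerate}[{\rm (i)}]
\item If $c_*$ is smooth and periodic and $\theta\in(0,1)$, then $\theta\lambda(\cdot\,;c_*)$ is a locally uniform limit of principal eigenvalues of smooth periodic potentials.
\item Let $c_k$, $k\ge1$, be smooth periodic potentials with $\sup_k|\lambda(p;c_k)|<\infty$ for each $p$. There is a smooth $c\in\cC_{\rm loc}$ such that
\[
\ul(p;c)=\liminf_{k\to\infty}\lambda(p;c_k),\qquad \ol(p;c)=\limsup_{k\to\infty}\lambda(p;c_k),\qquad p\in Q .
\]
Moreover, $\|c\|_{C^1}\le C_0\sup_k\|c_k\|_{C^1}$ with an absolute constant $C_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $c$ be $T$-periodic, equal to $\chi c_*$ on $[0,\theta T]$ and to $0$ on $[\theta T,T]$. Where $c=0$, the maximum of a solution does not increase and its minimum does not decrease. Iterating Lemma \ref{block} gives $|\lambda(p;c)-\theta\lambda(p;c_*)|\le\Gamma(p;c_*)/T$. Now let $T\to\infty$.

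(ii) Put $T_0=0$ and choose successively
\[
T_k\ge kT_{k-1}+3,\qquad T_k\ge k\sum_{i\le k+1}\ \sup_{[1/k,k]^2}\Gamma(\cdot\,;c_i).
\]
Let $c=0$ for $t\le0$, and $c=\chi_kc_k$ on $[T_{k-1},T_k]$ with cutoffs $\chi_k$. For $p\in[1/k,k]^2$ and $T\in[T_k,T_{k+1}]$, Lemma \ref{block} yields
\[
\Big|\lambda_T(p;c)-\sum_{i\ge1}\frac{|[T_{i-1},T_i]\cap[0,T]|}{T}\,\lambda(p;c_i)\Big|\le\frac1k .
\]
The sum is a weighted mean in which the weight of each fixed index tends to zero. Its limit points therefore lie between the lower and upper limits of $\lambda(p;c_k)$. At $T=T_k$ it equals $\lambda(p;c_k)+o(1)$, so both limits are attained.
\end{proof}

\chapter{Concavity and monotonicity of the exponents}\label{chp3}
\section{A least action principle}
Let $0\le f\in C^1(\Om\times[0,T])$, put $\rho=f^2$, and let $v\in C(\Om\times[0,T];\R^N)$. We call $(f,v)$ \emph{admissible} if $\int_\Omega\rho=1$ for all $t$ and
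\begin{equation}\label{cont}
\ddt\int_\Omega\rho\zeta=\int_\Omega\rho\,(\partial_t\zeta+v\cdot\nabla\zeta)\qquad\text{for all }\zeta\in C^1(\Om\times[0,T]).
\end{equation}
This notion does not involve $p$. Define
\[
\cE(t)=\int_\Omega\rho\ln\rho,\qquad \cK(t)=\frac14\int_\Omega\rho\,|v|^2_{A^{-1}},\qquad \cI(t)=\int_\Omega|\nabla f|_A^2 .
\]
All three are nonnegative, the first by Jensen's inequality.

\begin{lemma}\label{picone}
If $(f,v)$ is admissible and $u=\ee^w\in C^{2,1}(\Om\times[0,T])$ solves \eqref{lin}, then
\[
\ddt\Big(\omega\int_\Omega\rho w-\frac\omega2\cE\Big)=-\int_\Omega c\rho-\alpha\cK-d\,\cI+d\int_\Omega\Big|f\nabla w-\nabla f+\frac{\omega}{2d}fA^{-1}v\Big|_A^2 .
\]
\end{lemma}
\begin{proof}
Take $\zeta=\ln(\rho+\varepsilon)$ in \eqref{cont} and let $\varepsilon\to0$. Since $|\partial_t\rho|+|\nabla\rho|\le C\sqrt\rho$, the right side converges uniformly in $t$, and we obtain $\cE'=\int_\Omega v\cdot\nabla\rho$. Next take $\zeta=w$ and use \eqref{log}:
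\[
\omega\ddt\int_\Omega\rho w=-\int_\Omega c\rho+d\int_\Omega\big(\rho|\nabla w|_A^2-\nabla\rho\cdot A\nabla w\big)+\omega\int_\Omega\rho\,v\cdot\nabla w .
\]
Expanding the square in the statement gives the identity.
\end{proof}

\begin{proposition}\label{action}
For $c\in\cC_{\rm loc}$, $p\in Q$ and $T>0$,
\begin{equation}\label{var}
T\lambda_T(p;c)=\min_{(f,v)\text{ admissible}}\Big\{\frac{\sqrt{\alpha d}}2\big(\cE(0)+\cE(T)\big)+\int_0^T\Big(\int_\Omega c\rho+\alpha\cK+d\,\cI\Big)\dd t\Big\}.
\end{equation}
Consequently $\lambda_T(\cdot\,;c)\in\sF$.
\end{proposition}
\begin{proof}
\textbf{Upper bound.} Integrate Lemma \ref{picone} with $u=U$, so that $w(\cdot,0)=0$, and discard the square. Jensen's inequality gives
\begin{equation}\label{jensen}
\int_\Omega\rho(\cdot,T)\,w(\cdot,T)\le\ln\overline U(T)+\cE(T).
\end{equation}
Hence $T\lambda_T$ is at most the expression in braces.

\medskip
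\noindent\textbf{Equality.} Let $z$ solve $-\omega\partial_tz-d\cL z+cz=0$ with $z(\cdot,T)=1$. The constant data satisfy the boundary condition, so $U$ and $z$ belong to $C^{2,1}(\Om\times[0,T])$. Set
\[
\rho=\frac{Uz}{\overline U(T)},\qquad v=\frac d\omega A\nabla\ln\frac zU .
\]
Then $\partial_t\rho+\operatorname{div}(\rho v)=0$ and $\mathbf n\cdot v=0$, so $(\sqrt\rho,v)$ is admissible. The square in Lemma \ref{picone} vanishes for this pair. Equality holds in \eqref{jensen}, because $\rho(\cdot,T)$ is proportional to $U(\cdot,T)$.

Finally, $\sqrt{\alpha d}$ belongs to $\sF$ and $\cE,\cK,\cI\ge0$. Thus \eqref{var} is a minimum of members of $\sF$.
\end{proof}

\section{Strict monotonicity}
\begin{lemma}\label{deficit}
Let $c\in\cC$, and let $u\in C^{2,1}(\Om\times[0,\infty))$ be a positive solution of \eqref{lin}. As $T\to\infty$,
\[
d\fint_0^T\!\!\int_\Omega|\nabla\ln u|_A^2=\fint_0^T\bar c-\lambda_T+O(T^{-1})\le\fint_0^T\osc c+O(T^{-1}).
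\]
\end{lemma}
\begin{proof}
Integrate \eqref{log}. By Lemma \ref{harnack}, $\bar w(T)=\ln\bar u(T)+O(1)$, so \eqref{mass} gives the equality. By \eqref{var}, $\lambda_T\ge\fint_0^T\min_{\Om}c$, which gives the inequality.
\end{proof}

\begin{lemma}\label{strict}
Let $c\in\cC$ satisfy $\liminf_{T\to\infty}\fint_0^T\osc c>0$. If $p=(\alpha,d)$ and $q=(\alpha',d')$ satisfy $\alpha'\le\alpha$ and $d'<d$, then
\[\liminf_{T\to\infty}\big(\lambda_T(p)-\lambda_T(q)\big)>0 .\]
\end{lemma}
\begin{proof}
Put $\Delta_T=\fint_0^T\bar c-\lambda_T(p)$, and let $w=\ln U$ for the parameter $p$.

\medskip
\noindent\textbf{Step 1.} We show that $\liminf\Delta_T>0$. By Lemma \ref{deficit}, it suffices to find for each $\kappa>0$ a constant $C_\kappa$ such that
\[
\int_s^{s+1}\osc c\le\kappa+C_\kappa\int_s^{s+1}\!\!\int_\Omega|\nabla w|_A^2\qquad\text{for all }s\ge0 .
\]
If there is none, then along some sequence $s_k$ the double integral tends to zero while the left side stays above $\kappa$. Along a subsequence, $c(\cdot,s_k+\cdot)\to c_\infty$ uniformly on $\Om\times[0,1]$.

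Let $\zeta\in C^1(\Om\times[0,1])$ vanish at $t=0$ and $t=1$, with $\bar\zeta\equiv0$. Translating $c$ and $w$ by $s_k$ and using \eqref{log}, we get
\[
\int_0^1\!\!\int_\Omega c\,\zeta=\int_0^1\!\!\int_\Omega\Big(\omega(w-\bar w)\partial_t\zeta-d\nabla w\cdot A\nabla\zeta+d|\nabla w|_A^2\zeta\Big).
\]
The right side tends to zero by the Poincar\'e inequality. Hence $c_\infty$ does not depend on $x$. This contradicts $\int_0^1\osc c_\infty\ge\kappa$.

\medskip
\noindent\textbf{Step 2.} Let $(f,v)$ minimize \eqref{var} at $p$. Using this pair at $q$ gives
\[\lambda_T(p)-\lambda_T(q)\ge(d-d')\fint_0^T\cI .\]
Since $0\le\bar f\le1$, we have $\|f-1\|_{L^2}^2=2(1-\bar f)\le2\|f-\bar f\|_{L^2}^2\le C\cI$. Thus $\|\rho-1\|_{L^1}\le C\sqrt{\cI}$. Also $\lambda_T(p)\ge\fint_0^T\int_\Omega c\rho$, so
\[\Delta_T\le C\|c\|_\infty\Big(\fint_0^T\cI\Big)^{1/2}.\]
The lemma now follows from Step 1.
\end{proof}

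\chapter{Realization of the exponents}\label{chp4}
We realize each affine function by a deep well that oscillates in space. Its radius sets the coefficient of $d$, and its speed sets the coefficient of $\alpha$. Several wells separated by high walls give the minimum of the corresponding functions. We then shrink the picture into $\Omega$, and undo the resulting amplification by switching it on for only a small fraction of the time.

\section{Moving wells}\label{wells}
Let $\mu_0$ be the first Dirichlet eigenvalue of $-\Delta$ on the unit ball. Every affine function of $p$ with positive slopes has the form
\[
\ell_j(p)=h_j+\frac{V_j^2}{4}\,\alpha+\frac{\mu_0}{R_j^2}\,d,\qquad h_j\in\R,\quad V_j,R_j>0 .
\]
Fix finitely many such functions, indexed by $j\in J$, and a compact set $\Sigma\subset Q$. We choose three parameters $\eta$, $\sigma$, $M$, in this order.

\medskip
\noindent\textbf{The paths.} Let $\eta\in(0,1)$. Take a smooth periodic function $\xi$ with
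\[
|\xi'|\le1,\qquad|\xi''|\le\eta,\qquad \fint(\xi')^2\ge1-\eta,
\]
where the mean is over a period $\tau$. One obtains $\xi$ by mollifying a triangular wave of slopes $\pm1$ and then replacing $\xi(t)$ by $l\xi(t/l)$ with $l$ large. Put $y_j(t)=b_j+V_j\xi(t)\mathbf e_1$. The points $b_j\in\R^N$ are chosen so that the compact sets
\[\Theta_j=\bigcup_{t\in\R}\overline B(y_j(t),R_j+3)\]
are pairwise disjoint.

\medskip
\noindent\textbf{The scale.} Fix $x_0\in\Omega$ and $\sigma\in(0,1)$. Substitute $x=x_0+\sigma A(x_0)^{1/2}y$, and replace $t$ by $\sigma^2t$. This gives a problem of the same type, with the same $p$, on a domain $\Omega_\sigma$ with matrix
\[A_\sigma(y)=A(x_0)^{-1/2}A(x)A(x_0)^{-1/2}.\]
A potential on $\Omega_\sigma$ with eigenvalue $\lambda$ corresponds, after multiplication by $\sigma^{-2}$, to a potential on $\Omega$ with eigenvalue $\sigma^{-2}\lambda$. Take $\sigma$ so small that every $\Theta_j$ lies in $\Omega_\sigma$ and
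\[(1+\eta)^{-1}\mathrm{Id}\le A_\sigma\le(1+\eta)\mathrm{Id}\qquad\text{on }\textstyle\bigcup_j\Theta_j .\]
For the rest of this section we work on $\Omega_\sigma$ and write $A$ for $A_\sigma$.

\medskip
\noindent\textbf{The walls.} Let $0\le\zeta_j\le1$ be smooth, equal to $1$ on $B(0,R_j)$ and supported in $B(0,R_j+\eta)$. For $M\ge\max_j|h_j|$ define
\begin{equation}\label{wellpot}
c(y,t)=M-\sum_{j\in J}(M-h_j)\,\zeta_j(y-y_j(t)).
\end{equation}

\begin{lemma}\label{welllemma}
There is a constant $C_1$, depending only on $\Sigma$ and the $\ell_j$, such that the following assertions hold for all large $M$ and all $p\in\Sigma$.
\begin{enumerate}[{\rm (i)}]
\item For each $j$ there is a periodic admissible pair $(f_j,v_j)$, independent of $M$. The density $\rho_j=f_j^2$ is supported in $B(y_j(t),R_j)$, its entropy $\cE$ is constant, and
\[\int c\rho_j+\alpha\cK+d\,\cI\le\ell_j(p)+C_1\eta .\]
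\item There is a smooth $\tau$-periodic function $\Phi$, independent of $M$ and vanishing outside $\bigcup_j\Theta_j$, with the following property. Put $\Xi(t)=C_1(\eta+1-\xi'(t)^2)$. If $\emptyset\ne J'\subset J$ and $z\in H^1(\Omega_\sigma)$ vanishes on $\Theta_j$ for all $j\notin J'$, then
\[
\mathfrak a_t(z):=\int\Big(d|\nabla z|_A^2+\big(c-\omega\partial_t\Phi-d|\nabla\Phi|_A^2\big)z^2\Big)\ge\Big(\min_{j\in J'}\ell_j(p)-\Xi(t)\Big)\int z^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $0\le g_j\in C_c^\infty(B(0,R_j))$ with $\int|\nabla g_j|^2\le(1+\eta)\mu_0R_j^{-2}\int g_j^2$. Let $f_j=g_j(y-y_j(t))$, normalized in $L^2$, and let $v_j=y_j'(t)$. Then
\[\int c\rho_j=h_j,\qquad \cK\le(1+\eta)\frac{V_j^2}4,\qquad \cI\le(1+\eta)^2\frac{\mu_0}{R_j^2}.\]

(ii) Let $\tilde\zeta_j$ be smooth, equal to $1$ on $B(0,R_j+1)$ and supported in $B(0,R_j+2)$. Set
\[
\Psi=\sum_j\tilde\zeta_j(y-y_j)\;y_j'\cdot(y-y_j),\qquad\Phi=\frac{\omega}{2d}\Psi .
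\]
The coefficient of $z^2$ in $\mathfrak a_t$ is then
\[W=c-\frac\alpha4\big(2\partial_t\Psi+|\nabla\Psi|_A^2\big).\]
On $B_j:=B(y_j(t),R_j+\eta)$ we have $c\ge h_j$, $\nabla\Psi=y_j'$ and $\partial_t\Psi=y_j''\cdot(y-y_j)-|y_j'|^2$. Therefore
\[
W\ge W_j:=h_j+\frac\alpha4\Big((1-\eta)V_j^2(\xi')^2-2\eta V_j(R_j+1)\Big)\qquad\text{on }B_j .
\]
Note that $W_j\le\ell_j(p)$.

Choose smooth functions $\chi_j=\chi_j(y-y_j(t))$ that equal $1$ on $B_j$ and are supported in $B(y_j(t),R_j+2\eta)$. Choose them so that $\chi_0=(1-\sum_j\chi_j^2)^{1/2}$ is also smooth. With sums over $J\cup\{0\}$, the product rule gives
\[
\mathfrak a_t(z)=\sum_j\int\Big(d|\nabla(\chi_jz)|_A^2+\widetilde W\chi_j^2z^2\Big),\qquad \widetilde W=W-d\sum_j|\nabla\chi_j|_A^2 .
\]
On the balls $B_j$ we have $\widetilde W=W$. Outside them $c=M$, so $\widetilde W\ge M-C$ with $C$ independent of $M$. Take $M\ge C+\max_j\max_\Sigma\ell_j$.

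The term with index $0$ is then at least $\max_j\ell_j(p)\int\chi_0^2z^2$. For $j\in J$ we have $\widetilde W\ge W_j$ on the support of $\chi_j$, and $\chi_jz\in H_0^1(B(y_j(t),R_j+2\eta))$. So the term with index $j$ is at least
\[
\Big(W_j+\frac{d\mu_0}{(1+\eta)(R_j+2\eta)^2}\Big)\int\chi_j^2z^2\ge\big(\ell_j(p)-\Xi(t)\big)\int\chi_j^2z^2,
\]
provided $C_1$ is large enough in terms of $\Sigma$, $V_j$ and $R_j$. The terms with $j\in J\setminus J'$ vanish. Summation proves (ii).
\end{proof}

The form $\mathfrak a_t$ enters through an energy estimate. Let $u\ge0$ be a subsolution of \eqref{lin}. Let $\vartheta$ be a smooth function of $y$ with $\nabla\vartheta=0$ on $\bigcup_j\Theta_j$. Then $z=\vartheta\ee^\Phi u$ satisfies
\begin{equation}\label{energy}
\frac\omega2\ddt\int z^2+\mathfrak a_t(z)\le d\int|\nabla\vartheta|_A^2u^2 .
\end{equation}
To see this, put $g=\vartheta\ee^\Phi$, multiply the inequality for $u$ by $g^2u$, and use
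\[
\nabla(g^2u)\cdot A\nabla u=|\nabla z|_A^2-|\nabla g|_A^2u^2,\qquad|\nabla g|_A^2=|\nabla\vartheta|_A^2+g^2|\nabla\Phi|_A^2 .
\]

\begin{lemma}\label{welleig}
For all large $M$, the potential \eqref{wellpot} satisfies $|\lambda(p;c)-\min_j\ell_j(p)|\le2C_1\eta$ on $\Sigma$.
\end{lemma}
\begin{proof}
\textbf{Upper bound.} Insert $(f_j,v_j)$ in \eqref{var} and let $T\to\infty$.

\noindent\textbf{Lower bound.} Let $\varphi$ be the periodic eigenfunction. Apply \eqref{energy} with $\vartheta=1$ and $u=\varphi\ee^{-\lambda t/\omega}$. By Lemma \ref{welllemma}(ii) with $J'=J$,
\[\frac\omega2\ddt\ln\int z^2\le-\min_j\ell_j(p)+\Xi(t).\]
Over one period the left side has mean $-\lambda$, and $\Xi$ has mean at most $2C_1\eta$.
\end{proof}

\section{Proofs of the characterization theorems}
\begin{proof}[Proof of Theorem \ref{thmB}(i)]
By Proposition \ref{action}, every periodic eigenvalue belongs to $\sF$, and $\sF$ is closed.

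Conversely, let $F\in\sF$, let $\Sigma\subset Q$ be compact, and let $\varepsilon>0$. The supporting affine functions of $F$ have nonnegative slopes. Choose finitely many of them and increase their slopes slightly. This gives functions $\ell_j$ with positive slopes such that $|F-\min_j\ell_j|\le\varepsilon$ on $\Sigma$.

Apply Lemma \ref{welleig} with $2C_1\eta\le\varepsilon$ and return to $\Omega$. We obtain a smooth periodic $c_*$ with $|\sigma^2\lambda(\cdot\,;c_*)-F|\le2\varepsilon$ on $\Sigma$. Lemma \ref{glue}(i) with $\theta=\sigma^2$ gives a smooth periodic potential whose eigenvalue is within $3\varepsilon$ of $F$ on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume (i). Each $\lambda_T$ belongs to $\sF$. Hence $F$ and $G$ are nondecreasing, and the lower limit $F$ is concave. Taking the upper limit in
\[\lambda_T(\theta p+(1-\theta)q)\ge\theta\lambda_T(p)+(1-\theta)\lambda_T(q)\]
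gives \eqref{mixed}.

Now assume (ii). The case $\theta=0$ of \eqref{mixed} says that $F\le G$. Let
\[\mathscr K=\{g\in\sF:F\le g\le G\}.\]

\noindent\textbf{Step 1.} We show that $\min_{g\in\mathscr K}g(p)=F(p)$ and $\max_{g\in\mathscr K}g(p)=G(p)$ for each $p$. The first equality holds because $F\in\mathscr K$. For the second, define
\[
g_p(p')=\sup\big\{\theta G(p)+(1-\theta)F(q):\ \theta\in[0,1],\ q\in Q,\ \theta p+(1-\theta)q\le p'\big\}.
\]
By \eqref{mixed} and the monotonicity of $G$, we have $g_p\le G$. The choices $\theta=0$ and $\theta=1$ give $g_p\ge F$ and $g_p(p)\ge G(p)$. The function $g_p$ is clearly nondecreasing. It is concave because the set
\[\big\{(\theta p+(1-\theta)q,\,s):\ \theta\in[0,1],\ q\in Q,\ s\le\theta G(p)+(1-\theta)F(q)\big\}\]
is convex. Indeed, this set is the convex hull of the hypograph of $F$ and the ray $\{p\}\times(-\infty,G(p)]$. Thus $g_p\in\mathscr K$ and $g_p(p)=G(p)$.

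\medskip
\noindent\textbf{Step 2.} The set $\mathscr K$ is separable under locally uniform convergence. Let $(g_k)$ list each member of a countable dense subset infinitely often. By Step 1, $\liminf g_k=F$ and $\limsup g_k=G$ pointwise. By Theorem \ref{thmB}(i) there are smooth periodic $c_k$ with
\[|\lambda(\cdot\,;c_k)-g_k|\le1/k\qquad\text{on }[1/k,k]^2 .\]
Lemma \ref{glue}(ii) now gives the required potential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(ii)]
The members of $\mathscr K$ are concave and locally uniformly bounded, so their restrictions to $\Sigma$ form a precompact family. Take a finite $\varepsilon/2$-net in this family. Approximate each of its members within $\varepsilon/2$ by a periodic eigenvalue, and repeat these finitely many potentials cyclically in Lemma \ref{glue}(ii). The resulting potential has finite $C^1$ norm, so it lies in $\cC$. Step 1 above gives the two estimates.
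\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
It suffices to treat $g\in C^2([d_-,d_+])$. For $k>0$ put
\[
F(\alpha,d)=\min_{s\in[d_-,d_+]}\Big\{g(s)+g'(s)(d-s)+k\Big(d-2s+\frac{s^2\alpha}{\omega^2}\Big)\Big\}.
\]
If $k\ge\|g'\|_\infty$, then $F\in\sF$. On the curve $\alpha d=\omega^2$ the last term equals $k(d-s)^2/d$. So if also $k\ge d_+\|g''\|_\infty$, then $F(\omega^2/d,d)=g(d)$ on $[d_-,d_+]$. Apply Theorem \ref{thmB}(i).
\end{proof}

\chapter{Solvable potentials and threshold sets}\label{chp5}
The next lemma gives bounded periodic potentials whose threshold curve is an exact straight line.

\begin{lemma}\label{bohm}
Let $a\ge0$, $\kappa>0$ and $\varepsilon>0$. There is a smooth periodic $c$ such that $\|c\|_{C^1}\le\varepsilon$, $c(\cdot,0)$ is nonconstant, and
\[
\sgn\lambda(p;c)=\sgn(d+a\alpha-\kappa)\qquad\text{for every }p\in Q .
\]
\end{lemma}
\begin{proof}
Let $\phi$ be a real Neumann eigenfunction with $-\cL\phi=\mu\phi$ and $\mu>0$. For small $s>0$ the function
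\[
\psi=1+s\,\phi(x)\,\ee^{-\mathrm i\sqrt a\,\mu t}
\]
stays near $1$ and solves the free Schr\"odinger equation $\mathrm i\partial_t\psi=-\sqrt a\,\cL\psi$. Write its principal logarithm as $X+\mathrm iY$. Both $X$ and $Y$ are smooth and periodic, and they satisfy the boundary condition. Put $\mathcal B=\cL X+|\nabla X|_A^2$. Separating imaginary and real parts gives
\begin{equation}\label{madelung}
\partial_tX=-\sqrt a\,\big(\cL Y+2\nabla X\cdot A\nabla Y\big),\qquad\partial_tY=\sqrt a\,\big(\mathcal B-|\nabla Y|_A^2\big).
\end{equation}
Define $c=\kappa\mathcal B$. Then $\|c\|_{C^1}\to0$ as $s\to0$, and $c(\cdot,0)=-\kappa s\mu\phi/(1+s\phi)$ is nonconstant.

Given $p\in Q$, let $k=\omega\sqrt a/d$ and $w=X-kY$. We have $dk=\omega\sqrt a$ and $dk^2=\omega k\sqrt a=a\alpha$. So \eqref{madelung} yields
\[
\omega\partial_tw-d\cL w-d|\nabla w|_A^2=-(d+a\alpha)\mathcal B .
\]
With $\theta=\kappa/(d+a\alpha)$, the positive periodic function $\hat\varphi=\ee^{\theta w}$ therefore satisfies
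\[
\omega\partial_t\hat\varphi-d\cL\hat\varphi+c\hat\varphi=d\,\theta(1-\theta)\,|\nabla w|_A^2\,\hat\varphi .
\]
Multiply by the positive adjoint eigenfunction and integrate over $\Omega$ and one period. Since $w(\cdot,0)=\ln(1+s\phi)$ is nonconstant, $\lambda(p;c)$ has the sign of $1-\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For $c\in\cC$ we have $|\ul|\le\|c\|_\infty$. By Theorem \ref{thmA}, $\ul\in\sF$, and in particular $\ul$ is continuous. This proves necessity.

For sufficiency, constant potentials give $E=\emptyset$ and $E=Q$. Otherwise let $p\in Q\setminus E$. Then $p$ is not in the closure of $E$ in $\R^2$, so some $\nu\in\R^2$ satisfies $\nu\cdot p<\inf_{q\in E}\nu\cdot q$. Since $E$ is an upper set, $\nu\ge0$. Since $E\subset Q$, the inequality survives the addition of a small positive vector to $\nu$.

Hence $p$ lies outside a half-plane $\{d+a\alpha\ge\kappa\}$ that contains $E$, where $a,\kappa>0$. Countably many of the complementary open half-planes cover $Q\setminus E$. Thus
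\[E=\bigcap_k\{p\in Q:d+a_k\alpha\ge\kappa_k\}.\]
Let $c_k$ be given by Lemma \ref{bohm} for $(a_k,\kappa_k)$, with a common small $\varepsilon$. Apply Lemma \ref{glue}(ii) to a sequence that lists each $c_k$ infinitely often. We obtain a smooth $c$ with $\|c\|_{C^1}\le C_0\varepsilon$ and $\ul(\cdot\,;c)=\inf_k\lambda(\cdot\,;c_k)$. Therefore $\{\ul\ge0\}=E$.
\end{proof}

\chapter{A competition model with any number of species}\label{chp6}
Solutions of \eqref{comp} are global and are positive for $t>0$. By comparison,
\begin{equation}\label{bound}
\limsup_{t\to\infty}\max_{\Om}u_i(\cdot,t)\le\max\{\sup m,0\}.
\end{equation}
Each $u_i$ solves \eqref{lin} with the parameter $p_i$ and with the same potential $\sum_ku_k-m$.

\section{Exclusion in every environment}
\begin{proof}[Proof of Theorem \ref{thmD}(i)]
\textbf{(b) implies (a).} By parabolic estimates, the $u_i$ are uniformly H\"older continuous and of class $C^{2,1}$ on $\Om\times[1,\infty)$. Move the time origin to $t=1$. Then $c=\sum_ku_k-m$, extended by $c(\cdot,0)$ for $t<0$, belongs to $\cC$.

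Since $c$ and the $u_i$ are bounded, the Poincar\'e inequality gives
\[
\int_\Omega|m-\bar m|^2\le C\Big(\osc c+\sum_i\int_\Omega|\nabla\ln u_i|_A^2\Big).
\]
Average in time and apply Lemma \ref{deficit} to each $u_i$. By \eqref{H1}, we find that $\liminf\fint_0^T\osc c>0$.

The boundedness of $u_i$ and \eqref{mass} give $\lambda_T(p_i;c)\ge-C/T$ for every $i$. By concavity, the same bound holds at the point $q=(\alpha',d')$ of (b). Lemma \ref{strict} then shows that $\liminf\lambda_T(p_j;c)>0$. By \eqref{mass} and Lemma \ref{harnack}, $u_j$ tends to zero uniformly and exponentially.

\medskip
\noindent\textbf{(c) implies (b).} Suppose that (b) fails. Consider the linear program of minimizing $d'$ over $(\alpha',d')\in\operatorname{conv}\{p_i\}$ subject to $\alpha'\le\alpha_j$. Its value is $d_j$. By duality there is $a\ge0$ such that $d_i+a(\alpha_i-\alpha_j)\ge d_j$ for all $i$. So (c) fails.

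\medskip
\noindent\textbf{(a) implies (c).} Suppose that $j$ minimizes $d_i+a\alpha_i$ for some $a\ge0$. Let $c$ be given by Lemma \ref{bohm} with $\kappa=d_j+a\alpha_j$. The eigenvalues $\lambda_i=\lambda(p_i;c)$ are nonnegative, and $\lambda_j=0$. With the corresponding periodic eigenfunctions $\varphi_i$ and a number $s>0$, set
\[
u_i=s\,\varphi_i\,\ee^{-\lambda_it/\omega_i},\qquad m=\sum_iu_i-c\qquad(t\ge0).
\]
Extend $m$ by $m(\cdot,0)$ for $t<0$. Then $m\in\cC$, and $(u_1,\dots,u_n)$ is a positive solution of \eqref{comp}. As $c$ is periodic and depends on $x$, condition \eqref{H1} holds when $s$ is small. But $u_j$ is periodic and positive, so (a) fails.
\end{proof}

\section{Prescribing the survivors}
\begin{proof}[Proof of Theorem \ref{thmD}(ii)]
Each $j\in J$ is extreme, so there is an affine function $\ell_j$ with positive slopes such that
\[
\ell_j(p_j)\le-3,\qquad\ell_j(p_i)\ge3\quad(i\ne j).
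\]
Carry out the construction of Section \ref{wells} with $\Sigma=\{p_1,\dots,p_n\}$ and $2C_1\eta\le1$. Put $m=-c$, with $c$ as in \eqref{wellpot}. The rescaling of that section preserves \eqref{comp} if $m$ and the $u_i$ are both multiplied by $\sigma^{-2}$. So we may work on $\Omega_\sigma$.

Let $h=\max_j|h_j|$. Then $m\le h$, and by \eqref{bound} we have $u_i\le h+1$ for large $t$. Every $u_i$ is a subsolution of \eqref{lin} with potential $c$ and parameter $p_i$. In Steps 1 and 2, constants are independent of $M$ and of the initial data.

\medskip
\noindent\textbf{Step 1.} If $i\notin J$, then $\lambda(p_i;c)\ge2$ by Lemma \ref{welleig}. Hence $u_i\to0$ uniformly.

\medskip
\noindent\textbf{Step 2.} We show that for $j\in J$ and $i\ne j$, species $i$ is scarce in the $j$-th well. Put $\Omega_0=\Omega_\sigma\setminus\bigcup_k\Theta_k$. Since $c=M$ on $\Omega_0$,
\[
\omega_i\ddt\int u_i\le-M\int_{\Omega_0}u_i+h\int u_i .
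\]
For large $t$ this gives $\int_t^{t+\tau}\int_{\Omega_0}u_i^2\le C/M$.

Choose a smooth $\vartheta$ that equals $1$ near $\Theta_j$ and $0$ near the other sets $\Theta_k$. Let $z=\vartheta\ee^\Phi u_i$, where $\Phi$ is taken at $p_i$. By \eqref{energy} and Lemma \ref{welllemma}(ii) with $J'=\{j\}$,
\[
\frac{\omega_i}2\ddt\int z^2\le-(3-\Xi(t))\int z^2+C\int_{\Omega_0}u_i^2 .
\]
The mean of $3-\Xi$ over a period is at least $2$. Thus for large $t$,
\[\int z^2(\cdot,t+\tau)\le\ee^{-4\tau/\omega_i}\int z^2(\cdot,t)+\frac CM .\]
It follows that $\limsup_{t\to\infty}\int\rho_ju_i\le CM^{-1/2}$. Now fix $M$ so large that
\[\limsup_{t\to\infty}\sum_{i\ne j}\int\rho_ju_i<1\qquad\text{for all }j\in J .\]

\noindent\textbf{Step 3.} Let $j\in J$ and $Z(t)=\int\rho_j\ln u_j$. Apply Lemma \ref{picone} to $u_j$, with the pair $(f_j,v_j)$ and the potential $c+\sum_ku_k$. For large $t$, Lemma \ref{welllemma}(i) and Step 2 give
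\[
\omega_jZ'\ge-\ell_j(p_j)-C_1\eta-\sum_k\int\rho_ju_k\ge1-\int\rho_ju_j .
\]
By Lemma \ref{harnack}, $\max u_j(\cdot,t)\le C_2\min u_j(\cdot,t)$ for large $t$, where $C_2$ does not depend on the initial data. Hence $\omega_jZ'\ge1-C_2\ee^Z$, and so $\liminf\ee^{Z}\ge1/C_2$. Finally $\min u_j\ge\ee^Z/C_2$, which gives $\liminf_{t\to\infty}\min u_j(\cdot,t)\ge C_2^{-2}$.
\end{proof}

\chapter{Dynamics of a non-autonomous SIS model}\label{chp7}
\begin{proof}[Proof of Theorem \ref{thmE}]
\textbf{Step 1.} We bound $S+I$ from above and below. The total mass $N_0=\bar S+\bar I>0$ is conserved. The function $I$ solves a linear equation with bounded potential, and $S$ is a supersolution of the equation with constant potential $\|\beta\|_\infty$. For $t\ge1$, Lemma \ref{harnack} gives
\[
C^{-1}\bar I(t-1)\le I(x,t)\le CN_0,\qquad S(x,t)\ge C^{-1}\bar S(t-1).
\]
Thus $S+I\ge N_0/C$ for $t\ge1$. Also $\omega\partial_tS-d_S\cL S\le\gamma I\le C$ for $t\ge1$. Comparison with the heat flow on $[t-1,t]$ gives $S(x,t)\le C\bar S(t-1)+C$ for $t\ge2$. So $b=\beta/(S+I)$ lies between two positive constants for $t\ge2$.

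\medskip
\noindent\textbf{Step 2.} We prove \eqref{bernoulli}. With $c=\gamma-\beta$, the equation for $I$ reads
\[\omega\partial_tI-d_I\cL I+cI=-bI^2 .\]
By \eqref{bundle}, $H=\int_\Omega c\varphi$ is bounded. By Lemma \ref{harnack}, $\varphi$ lies between two positive constants.

Let $y>0$ solve $\omega y'=-Hy-ky^2$ for $t\ge2$. Then $y\varphi$ is a supersolution if $k=\inf b\varphi$, and a subsolution if $k=\sup b\varphi$, where both extrema are taken over $t\ge2$. Choose $y(2)$ large in the first case and small in the second. In both cases
\[
\frac1{y(t)}=\frac{\ee^{\Lambda(t)-\Lambda(2)}}{y(2)}+\frac k\omega\int_2^t\ee^{\Lambda(t)-\Lambda(s)}\dd s ,
\]
and the comparison principle gives \eqref{bernoulli}.

\medskip
\noindent\textbf{Step 3.} Put $Z(t)=1+\int_0^t\ee^{-\Lambda}$. Then \eqref{bernoulli} says that $I$ is comparable to $Z'/Z$. Since $\Lambda$ is Lipschitz and $\Lambda(0)=0$,
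\[
\ln Z(t)=\max_{0\le s\le t}\big(-\Lambda(s)\big)+O(\ln t).
\]
The upper limit of $\frac\omega t\max_{[0,t]}(-\Lambda)$ is $\max\{-\ul,0\}$, and its lower limit is at least $-\ol$. As $\int_2^T\bar I$ is comparable to $\ln Z(T)-\ln Z(2)$, assertion (i) follows.

In the same way,
\[
-\omega\ln\bar I(t)=\max_{0\le s\le t}\int_s^tH+O(\ln t).
\]
The choices $s=0$ and $s=t$ give $\mathcal D\ge\max\{\ol,0\}$. If $\ul\le0$, then for each $\varepsilon>0$ and $0\le s\le t$,
\[
\int_s^tH\le(\ol+\varepsilon)t-(\ul-\varepsilon)s+C_\varepsilon\le(\ol-\ul+2\varepsilon)t+C_\varepsilon .
\]
This proves (ii).
\end{proof}

\begin{remark}
The upper bound in Theorem \ref{thmE}(ii) cannot be improved by any constant factor. Let $T_{k-1}/T_k\to0$, $\theta\in(0,1)$ and $M>0$. Take $c=c(t)$ equal to $-1$ on $[T_{k-1},\theta T_k]$ and to $M$ on $[\theta T_k,T_k]$, smoothed over unit intervals. Then $H=c$, $\ul=-1$, $\ol-\ul=(1-\theta)(M+1)$ and $\mathcal D=(1-\theta)M$. So $\mathcal D/(\ol-\ul)\to1$ as $M\to\infty$.
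\end{remark}

\end{document}
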